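\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{array}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FL}{\mathsf{FL}}
\newcommand{\EPFL}{\exists^{+}\!\mathsf{FL}}
\newcommand{\EFL}{\exists\mathsf{FL}}
\newcommand{\qr}{\operatorname{qr}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\K}{\mathcal{K}}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\begin{document}

\title[Homomorphism preservation for the fluted fragment]
{A short proof of homomorphism preservation for the fluted fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
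Ding proved that an equality-free fluted sentence of quantifier rank $n$ that
is preserved under homomorphisms is equivalent to an existential-positive
fluted sentence of rank at most $n$, both over all structures and over finite
structures.  We give a short, self-contained proof.  It rests on one
observation: if a structure with at least two elements is unravelled into the
forest of its words of length at most $n$, then restoring the original
relations on the roots is invisible to fluted sentences of rank $n$.  We also
simplify Ding's counterexamples to \L o\'s--Tarski preservation and to weak
Beth definability.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

In the fluted fragment $\FL$ of first-order logic, the variables are
quantified in the order $x_1,x_2,\ldots$, and the arguments of each atom are
the most recently quantified variables, listed in that order.  For instance,
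\[
  \exists x_1\forall x_2\bigl(R(x_1,x_2)\vee\exists x_3\,S(x_1,x_2,x_3)\bigr)
\]
is fluted, and would cease to be so if $R(x_1,x_2)$ were replaced by
$R(x_2,x_1)$.  The fragment goes back to Quine~\cite{Quine} and
Purdy~\cite{Purdy96}.  Its satisfiability problem is decidable but not
elementary~\cite{PST}.  Bednarczyk and Jaakkola~\cite{BJ} described its
bisimulations and showed that it lacks Craig interpolation.

A homomorphism preservation theorem says that the sentences preserved under
homomorphisms are, up to equivalence, the existential-positive ones.  It is
\emph{equirank} if the translation does not raise the quantifier rank.
Rossman proved the equirank theorem for first-order logic, first over all
structures~\cite{Rossman08} and later over finite
structures~\cite{Rossman25}.  For modal and guarded logics, Abramsky and
Reggio~\cite{AR} derived such theorems from the fact that a structure is
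indistinguishable from its bounded unravelling; see also~\cite{WC}.  That fact
fails for $\FL$, whose quantifiers are unguarded: the sentence
$\forall x_1\exists x_2\,R(x_1,x_2)$ is false in every forest of bounded
height.

Ding~\cite{Ding} nevertheless established the equirank theorem for $\FL$, over
all structures and over finite structures.  That proof, the only earlier one
known to us, assigns recursive type codes to tuples and builds a canonical
forest from representatives of the codes.  Its core is a reset lemma, which
compares $n+1$ copies of the forest with the same copies together with the
original structure, by means of a bisimulation defined through certificates.
The same paper shows that $\FL$ has neither the \L o\'s--Tarski property,
contrary to a claim of Purdy~\cite{Purdy02}, nor the weak Beth property.

Our main contribution is a simpler proof of Ding's preservation theorem, at
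full strength.  Given a structure $\A$, we use the forest $\U$ of \emph{all}
non-empty words of length at most $n$ over its domain.  The roots of this
forest are the elements of $\A$, so we can put $\A$ back on them and obtain a
second structure $\U^+$ with the same domain.  To compare $\U$ with $\U^+$, we
summarise a tuple by a word and a number, and list the summaries of its
one-element extensions.  The list is the same in both structures, and this
replaces the reset lemma.  No type codes, representatives or certificates are
needed, and finite structures require no separate argument.
Table~\ref{tab:comparison} compares the two proofs.  We also shorten the two
counterexamples.  In particular, the \L o\'s--Tarski property already fails
for the statement that a binary relation is not of the form $X\times\overline X$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.15}
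\begin{tabular}{@{}P{0.17\textwidth}P{0.40\textwidth}P{0.35\textwidth}@{}}
\toprule
\textbf{Step} & \textbf{Ding~\cite{Ding}} & \textbf{This paper}\\
\midrule
Forest
  & Built recursively from representatives of type codes
  & All non-empty words of length at most $n$\\
Structures compared
  & $n+1$ copies of the forest, with and without a disjoint copy of $\A$
  & One forest, with and without links between its roots\\
Invariant
  & A certificate for a pair of tuples: cut conditions and one of two
    configurations
  & A word and a number, computed from a single tuple\\
Quantifier step
  & Continue a copy, start or continue a branch, or reset
  & One list of extensions, valid in both structures\\
\bottomrule
\end{tabular}
\medskip
\caption{The two proofs of homomorphism preservation for $\FL$.}
\label{tab:comparison}
\end{table}

Several ingredients are not new.  We retain the outer scheme of Ding's proof,
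which comes from Rossman~\cite{Rossman08}: a homomorphism, then an
equivalence, then another homomorphism.  Ding also uses positive
characteristic formulas, places relation tuples along parent--child chains,
and exploits the fact that a fluted formula cannot look back across a break in
such a chain.  Forests of this kind occur earlier in work of
Bednarczyk~\cite{Bednarczyk}.  The set of words of bounded length is the
domain of the Ehrenfeucht--Fra\"iss\'e comonad of Abramsky and Shah~\cite{AS},
and reading a homomorphism off the witnesses of a conjunctive query goes back
to Chandra and Merlin~\cite{CM}.  None of the results of these papers is
assumed below.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} sets up notation.  Section~\ref{sec:hpt} contains the
whole proof of the preservation theorem.  Sections~\ref{sec:los-tarski}
and~\ref{sec:beth}, which are independent of it, treat the two
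counterexamples.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of~\cite{Ding}.  The signature $\sigma$ is finite and
relational, all arities are positive, and there is no equality.  Structures
$\A,\B,\ldots$ have non-empty domains $A,B,\ldots$.  We write tuples over $A$
as words, so an $r$-ary relation is a set of words of length $r$.  The length
of $w$ is $|w|$, and $\epsilon$ is the empty word.

For $m\geq0$, let $\At_m$ be the finite set of atoms
$R(x_{m-r+1},\ldots,x_m)$, where $R\in\sigma$ has arity $r\leq m$.  The
\emph{levels} $\FL[m]$ are the least sets of formulas such that $\FL[m]$
\begin{itemize}
  \item contains $\top$, $\bot$ and $\At_m$, and is closed under
  $\neg$, $\wedge$ and $\vee$;
  \item contains $\exists x_{m+1}\eta$ and $\forall x_{m+1}\eta$ for every
  $\eta\in\FL[m+1]$.
\end{itemize}
The members of $\FL[0]$ are the \emph{fluted sentences}.  For $\eta\in\FL[m]$
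and $w\in A^m$, the notation $\A\models\eta[w]$ means that $\eta$ is true when
each $x_i$ denotes the $i$th letter of $w$.  The quantifier rank $\qr(\eta)$
is the maximal nesting depth of quantifiers in $\eta$.  We write
$\A\equiv_n\B$ if $\A$ and $\B$ agree on all fluted sentences of rank at most
$n$.

The \emph{existential} formulas $\EFL[m]$ are those in $\FL[m]$ that avoid
$\forall$ and negate only atoms.  The \emph{existential-positive} formulas
$\EPFL[m]$ avoid both $\forall$ and $\neg$.  A \emph{homomorphism}
$h:\A\to\B$ is a map that sends each tuple of $R^{\A}$ to a tuple of $R^{\B}$,
for all $R\in\sigma$.  Existential-positive formulas are preserved under
homomorphisms, by induction on the formula: atoms are preserved by definition,
and a witness $a$ in $\A$ gives the witness $h(a)$ in $\B$.

\section{Homomorphism preservation theorem}\label{sec:hpt}

Fix $n\geq1$.  With a structure $\A$ we associate an existential-positive
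sentence $\chi^{\A}_\epsilon$ and two structures $\U$ and $\U^+$.  We show
that if $|A|\geq2$ and $\B\models\chi^{\A}_\epsilon$, then
\begin{equation}\label{eq:chain}
  \A\longrightarrow\U^+\equiv_n\U\longrightarrow\B,
\end{equation}
where the arrows are homomorphisms.  A homomorphism-preserved fluted sentence
of rank $n$ passes along this chain from $\A$ to $\B$.

\subsection{Positive characteristic formulas}

In a conjunction or disjunction of a \emph{set} of formulas, each member is
written once, in some fixed order.  The empty conjunction is $\top$ and the
empty disjunction is $\bot$.

\begin{defi}[Characteristic formula]
For a structure $\A$ and a word $w\in A^m$ with $0\leq m\leq n$, define, by
downward induction on $m$,
\[
  \chi^{\A}_w:=\bigwedge\Bigl(
     \{\alpha\in\At_m\mid\A\models\alpha[w]\}
     \cup
     \{\exists x_{m+1}\chi^{\A}_{wa}\mid a\in A\}\Bigr),
\]
where the second set is omitted if $m=n$.
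\end{defi}

\begin{lem}\label{lem:chi}
As $\A$ and $w\in A^m$ vary, only finitely many formulas $\chi^{\A}_w$ arise.
Each belongs to $\EPFL[m]$, has rank $n-m$, and satisfies
$\A\models\chi^{\A}_w[w]$.
\end{lem}

\begin{proof}
Use downward induction on $m$.  Since $\At_m$ is finite, the induction
hypothesis shows that all conjuncts at level $m$ come from one finite set,
independent of $\A$ and $w$.  So the conjunctions are finite, and there are
finitely many of them.  The level and the rank can be read off the definition,
and $a$ witnesses the conjunct $\exists x_{m+1}\chi^{\A}_{wa}$ at $w$.
\end{proof}

\subsection{The forest of words}

Fix a structure $\A$, and put $W:=A\cup A^2\cup\cdots\cup A^n$.  We call the
elements of $A\subseteq W$ \emph{roots}, and write $\lambda(w)$ for the last
letter of $w\in W$.  Consider two sets of \emph{links} on $W$:
\[
  E:=\{(w,wa)\mid w\in W,\ |w|<n,\ a\in A\},
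  \qquad
  E^+:=E\cup(A\times A).
\]
Thus $E$ links each word to its children, and $E^+$ also links any two roots.
For $L\in\{E,E^+\}$, a tuple $(u_1,\ldots,u_r)\in W^r$ is an \emph{$L$-walk}
if $(u_i,u_{i+1})\in L$ for all $i<r$.

\begin{defi}[Forest structures]
For $L\in\{E,E^+\}$, let $\W_L$ be the structure with domain $W$ in which an
$r$-ary symbol $R$ holds of $(u_1,\ldots,u_r)$ if and only if
\[
  (u_1,\ldots,u_r)\text{ is an $L$-walk}
  \quad\text{and}\quad
  \lambda(u_1)\cdots\lambda(u_r)\in R^{\A}.
\]
Put $\U:=\W_E$ and $\U^+:=\W_{E^+}$.  Both are finite if $\A$ is.
\end{defi}

\begin{lem}\label{lem:arrows}
There is a homomorphism $\A\to\U^+$.  If $\B\models\chi^{\A}_\epsilon$, there
is also a homomorphism $\U\to\B$.
\end{lem}

\begin{proof}
Every tuple of roots is an $E^+$-walk, so the inclusion $A\subseteq W$ is a
homomorphism $\A\to\U^+$.

Suppose $\B\models\chi^{\A}_\epsilon$.  We choose $g:W\to B$, by induction on
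the length of words, so that for every $w=a_1\cdots a_m$ with $0\leq m\leq n$,
\begin{equation}\label{eq:witnesses}
  \B\models\chi^{\A}_w\bigl[g(a_1),g(a_1a_2),\ldots,g(a_1\cdots a_m)\bigr].
\end{equation}
For $w=\epsilon$ this is the hypothesis.  If it holds for $w$ and $m<n$, let
$g(wa)$ be a witness for the conjunct $\exists x_{m+1}\chi^{\A}_{wa}$.

Now let $(u_1,\ldots,u_r)\in R^{\U}$, and put $w:=u_r$ and $m:=|w|$.  Then
$u_1,\ldots,u_r$ are the $r$ longest prefixes of $w$, and the last $r$ letters
of $w$ form a tuple of $R^{\A}$.  So $R(x_{m-r+1},\ldots,x_m)$ is a conjunct
of $\chi^{\A}_w$, and~\eqref{eq:witnesses} gives
$(g(u_1),\ldots,g(u_r))\in R^{\B}$.
\end{proof}

\subsection{The root-link lemma}

It remains to prove the middle step of~\eqref{eq:chain}.  The idea is that,
once one variable has been quantified, the remaining quantifiers cannot tell a
root from a word of length two by its distance from the leaves.  A link to a
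root therefore offers nothing that a link to a child does not.

\begin{lem}[Root-link lemma]\label{lem:root-link}
If $|A|\geq2$, then $\U^+\equiv_n\U$.
\end{lem}

\begin{proof}
Let $L\in\{E,E^+\}$ and $\bar u=(u_1,\ldots,u_m)\in W^m$, where
$1\leq m\leq n$.  Let $(u_j,\ldots,u_m)$ be the longest suffix of $\bar u$
that is an $L$-walk.  The \emph{state} of $\bar u$ in $\W_L$ is the pair
$(s,t)$, where
\[
  s:=\lambda(u_j)\cdots\lambda(u_m),
  \qquad
  t:=\max\{m,|u_m|\}.
\]
The empty tuple has state $(\epsilon,0)$.

\smallskip
\noindent\emph{Atoms.}
By the definition of $\W_L$, the atom $R(x_{m-r+1},\ldots,x_m)$ holds at
$\bar u$ if and only if $s$ has a suffix in $R^{\A}$.

\smallskip
\noindent\emph{Extensions.}
We claim that, for $m<n$, the states of the tuples $(\bar u,v)$ with $v\in W$
are exactly the following:
\begin{itemize}
  \item[(a)] $(sa,t+1)$ for $a\in A$, provided that $t<n$;
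  \item[(b)] $(a,d)$ for $a\in A$ and $m<d\leq n$.
\end{itemize}
For $m=0$, the states $(\lambda(v),|v|)$ are the pairs in~(b), which include
those in~(a).  Let $m\geq1$.

The word $u_m$ has children if and only if $|u_m|<n$, that is, if and only if
$t<n$.  Appending the child $u_ma$ gives the state $(sa,t+1)$.  So the
children produce exactly~(a).  Any other link $(u_m,v)\in L$ joins two roots.
In that case $t=m<n$, and the new state $(s\lambda(v),m+1)$ is again in~(a).

If $(u_m,v)\notin L$, the new state is $(\lambda(v),\max\{m+1,|v|\})$, which
is in~(b).  Conversely, let $(a,d)$ be as in~(b), so that $d\geq2$.  As
$|A|\geq2$, there is a word $v$ of length $d$ that ends in $a$ and whose first
letter differs from that of $u_m$.  It is neither a child of $u_m$ nor a root.
Hence $(u_m,v)\notin L$, and $(\bar u,v)$ has state $(a,d)$.  This proves the
claim.

\smallskip
\noindent\emph{Conclusion.}
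Neither description mentions $L$.  It follows by structural induction that, if
$\eta\in\FL[m]$ and $m+\qr(\eta)\leq n$, then two $m$-tuples with the same
state agree on $\eta$, whichever of $\U$ and $\U^+$ each is taken in.  Indeed,
atoms were treated above, and the Boolean cases are immediate.  If $\eta$ is
$\exists x_{m+1}\eta'$ or $\forall x_{m+1}\eta'$, then $m<n$, so the
extensions of the two tuples have the same set of states.  By the induction
hypothesis, $\eta'$ takes the same set of truth values on them.  The lemma is
the case $m=0$.
\end{proof}

\subsection{Proof of the homomorphism preservation theorem}

The two choices of $\K$ below give the two versions of the theorem
in~\cite{Ding}.

\begin{thm}[Homomorphism preservation theorem]\label{thm:hpt}
Let $\K$ be the class of all $\sigma$-structures or the class of finite
$\sigma$-structures.  For a fluted sentence $\varphi$ of quantifier rank $n$,
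the following are equivalent:
\begin{itemize}
  \item[(i)] $\varphi$ is preserved under homomorphisms between members of
  $\K$;
  \item[(ii)] $\varphi$ is equivalent over $\K$ to a sentence
  $\psi\in\EPFL[0]$ with $\qr(\psi)\leq n$.
\end{itemize}
\end{thm}

\begin{proof}
We noted in Section~\ref{sec:prelim} that existential-positive sentences are
preserved under homomorphisms, so (ii) implies (i).  Assume~(i).  If $n=0$,
then $\varphi$ is equivalent to $\top$ or $\bot$, because $\At_0$ is empty.
For $n\geq1$, put
\[
  \psi:=\bigvee\bigl\{\chi^{\A}_\epsilon\bigm|
        \A\in\K,\ \A\models\varphi,\ |A|\geq2\bigr\}.
\]
By Lemma~\ref{lem:chi}, this is a finite disjunction, and it is a sentence of
$\EPFL[0]$ of rank at most $n$.  Let $\B\in\K$.

Suppose $\B\models\varphi$.  The disjoint union $\A$ of two copies of $\B$
lies in $\K$, has at least two elements, and admits homomorphisms
$\B\to\A\to\B$.  The first gives $\A\models\varphi$, so $\A\models\psi$ by
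Lemma~\ref{lem:chi}.  The second then gives $\B\models\psi$.

Suppose $\B\models\psi$, say $\B\models\chi^{\A}_\epsilon$, where $\A\in\K$,
$\A\models\varphi$ and $|A|\geq2$.  Lemmas~\ref{lem:arrows}
and~\ref{lem:root-link} give the chain~\eqref{eq:chain}, all of whose
structures lie in $\K$.  Hence $\varphi$ holds successively in $\U^+$, in $\U$
and in $\B$.
\end{proof}

\begin{rem}
The disjuncts of $\psi$ are built from atoms and $\top$ by $\wedge$ and
$\exists$ alone.  So the proof also yields the normal form of~\cite{Ding}, a
finite disjunction of primitive-positive fluted sentences of rank at most $n$.
\end{rem}

\section{Failure of the \texorpdfstring{\L o\'s--Tarski}{Los-Tarski} theorem}
\label{sec:los-tarski}

Let $\sigma=\{R\}$ with $R$ binary.  Ding's counterexample is a disjunction of
nine sentences about row labels and their profiles.  We keep Ding's two
separating structures, but replace the sentence by the negation of
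\[
  \Psi:=\forall x_1\Bigl(\exists x_2\,R(x_1,x_2)\to
     \forall x_2\bigl(R(x_1,x_2)\leftrightarrow
        \neg\exists x_3\,R(x_2,x_3)\bigr)\Bigr),
\]
a fluted sentence of rank three.  As usual, $\B$ is an \emph{extension} of
$\A$ if $\A$ is an induced substructure of $\B$.

\begin{lem}\label{lem:cut}
$\C\models\Psi$ if and only if $R^{\C}=X\times(C\setminus X)$ for some
$X\subseteq C$.
\end{lem}

\begin{proof}
The sentence says that $R^{\C}=X_0\times(C\setminus X_0)$, where $X_0$ is the
set of elements with an $R$-successor.  Conversely, suppose
$R^{\C}=X\times(C\setminus X)$.  If $R^{\C}$ is non-empty, then $X_0=X$, and
otherwise $X_0=\varnothing$.  In both cases $\Psi$ holds.
\end{proof}

\begin{thm}
The sentence $\neg\Psi$ is preserved under extensions, but is not equivalent
to an existential fluted sentence, even over finite structures.
\end{thm}

\begin{proof}
The condition in Lemma~\ref{lem:cut} passes to induced substructures, which
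gives preservation.  Let $A=\{0,1,2\}$, $B=\{0,1\}$ and
$R^{\A}=R^{\B}=\{01\}$.  By the same lemma, $\neg\Psi$ is true in $\A$ and
false in $\B$.  It suffices to show that existential fluted sentences pass
from $\A$ to $\B$.

For $w=a_1\cdots a_m\in A^m$, define $f(w)=b_1\cdots b_m\in B^m$ by letting
$b_i=1$ exactly when $i>1$ and $a_{i-1}a_i=01$.  If $f(w)$ ends in $01$, then
so does $w$.  The converse holds too, since $a_{m-1}=0$ forces $b_{m-1}=0$.
Thus $w$ and $f(w)$ satisfy the same atoms of $\At_m$.  Moreover, $f(wa)$
extends $f(w)$ by one letter, which can serve as the witness in $\B$ whenever
$a$ is a witness in $\A$.  By induction on $\eta\in\EFL[m]$, therefore,
$\A\models\eta[w]$ implies $\B\models\eta[f(w)]$.  Now take $w=\epsilon$.
\end{proof}

\section{Failure of weak Beth definability}\label{sec:beth}

Let $P$ be unary and $R$ binary, and suppose that every $\{P\}$-structure has
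exactly one expansion satisfying a given fluted sentence over $\{P,R\}$.  The
\emph{weak Beth property}~\cite{AN,Ding} would require a formula of $\FL[2]$
over $\{P\}$ that defines $R$ in all these expansions.  The \emph{ordinary}
Beth property requires this already when there is at most one expansion, so it
implies the weak one.  The following argument is Ding's, with a slightly
simpler sentence and a syntactic observation in place of a bisimulation.

\begin{thm}
The weak and the ordinary Beth property fail for $\FL$, over all structures
and over finite structures.
\end{thm}

\begin{proof}
The two-variable fluted sentence
\[
  \forall x_1\Bigl(\bigl(P(x_1)\wedge\forall x_2\,R(x_1,x_2)\bigr)\vee
     \bigl(\neg P(x_1)\wedge\forall x_2\,\neg R(x_1,x_2)\bigr)\Bigr)
\]
holds in an expansion of $\A$ if and only if $R$ is interpreted as
$P^{\A}\times A$.  Every atom in a formula of $\FL[2]$ over $\{P\}$ has the
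form $P(x_j)$ with $j\geq2$, so the truth of such a formula does not depend on
$x_1$.  But for $A=\{0,1\}$ and $P^{\A}=\{1\}$, the relation $P^{\A}\times A$
contains $(1,0)$ and not $(0,0)$.
\end{proof}

\section{Conclusion}

Equirank homomorphism preservation for $\FL$ reduces to the fact that fluted
sentences of rank $n$ do not detect links between the roots of the forest of
words of length at most $n$.  That fact follows from listing the one-element
extensions of a tuple, and the argument is the same for finite and infinite
structures.  As in~\cite{Ding}, the absence of equality is used in an
essential way: with equality, a loop at a root of $\U^+$ could be detected.

\end{document}
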